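\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\EX}{\mathrm{EX}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\EU}{\mathbin{\mathrm{EU}}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\bit}{\mathsf{bit}}
\newcommand{\Cmp}{\mathsf{Cmp}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Zip}{\mathsf{Zip}}
\newcommand{\Row}{\mathit{Row}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Ret}{\mathit{Ret}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\chk}{\mathit{chk}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\done}{\mathit{done}}
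\newcommand{\poly}{\mathrm{poly}}

\title{The Exact Complexity of Branching-Time Model Checking
for Bounded Multi-Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Branching-Time Model Checking for Bounded Multi-Pushdown Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Multi-pushdown systems model recursive threads that share a finite memory.
Atig, Bouajjani, Narayan Kumar and Saivasan proved that model checking them
against the $\{\EF,\EX\}$ fragment of CTL under a bound of $k$ contexts is
non-elementary, with a tower of height about $k/2$. We determine the exact
complexity. For every $k\ge3$ the problem is $(k-3)$-EXPSPACE-complete for
this fragment and $(k-2)$-EXPTIME-complete for CTL. Under a bound of $k$
phases the two problems are $(k-1)$-EXPSPACE-complete and $k$-EXPTIME-complete.
Each lower bound holds for two stacks and a fixed formula. We also determine
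how the formula limits the tower. For fixed formulae of the fragment with
$d\ge2$ alternating levels and $k$ contexts, the worst case is exactly
$\min(k-3,d-2)$-EXPSPACE, and it is exactly $(d-1)$-EXPSPACE when $k$ is given
in unary with the input.
\end{abstract}

\section{Introduction}

A program with several recursive threads has one call stack per thread, and
its natural abstraction is a multi-pushdown system (MPDS). Since two stacks
simulate a tape, algorithms examine only some of the runs. Qadeer and Rehof
\cite{QR05} bound the number of \emph{contexts}, which are segments of a run
that use a single stack. La Torre, Madhusudan and Parlato \cite{LMP07} bound
the number of \emph{phases}, in which only the pops are confined to a single
stack. Under either restriction, linear-time model checking is elementary even
if the bound is part of the input \cite{BD13}.

Branching time is more expensive. With one stack, model checking is
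PSPACE-complete for the logic EF, whose modalities are $\EF$ and $\EX$, and
EXPTIME-complete for CTL \cite{BEM97,Wa00,Bo07}. Atig, Bouajjani, Narayan Kumar
and Saivasan \cite{ABKS12} showed that with two stacks and a context bound,
even EF is non-elementary. Their reduction spends $2h+4$ context switches and a
formula of size exponential in $h$ on a tower of height $h$, and they give no
matching upper bound. G\"oller and Lin \cite{GL12} proved a related
non-elementary bound for EF over asynchronous products of pushdown systems.

More is known about parity games. Seth \cite{Se09} showed that they are
decidable under a phase bound. Meyer and van der Wall \cite{MW20}, in the work
closest to ours after \cite{ABKS12}, proved that they are
$\max(k-2,1)$-EXPTIME-complete for $k$ contexts and $k$-EXPTIME-complete for $k$
phases. Upper bounds for games carry over to CTL. Lower bounds do not: the
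players may alternate arbitrarily often, whereas a CTL formula bounds the
alternation of path quantifiers. To our knowledge the exact complexity has
remained open for both EF and CTL. We prove completeness for the following
classes, for every $k\ge1$.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
 & EF & CTL\\ \hline
$k$ contexts & $\max(k-3,0)$-EXPSPACE & $\max(k-2,1)$-EXPTIME\\
$k$ phases & $(k-1)$-EXPSPACE & $k$-EXPTIME
\end{tabular}
\end{center}
Thus the tower of \cite{ABKS12} can be doubled in height, and the result is
optimal. A single CTL formula is already as hard as all the games of
\cite{MW20} with the same bound. For EF, the time bounds inherited from games
improve to space bounds with one exponential less.

It is also asked in \cite{ABKS12} how the high complexity can be avoided. We
show that limiting the nesting of negations in a fixed EF formula limits the
tower, however many contexts are allowed, and we compute its exact height.

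Our lower bounds use Stockmeyer's nested counters \cite{St74} in the form given
by Cachat and Walukiewicz \cite{CW07}. From \cite{ABKS12} we take the use of
subroutines observed by a formula, the comparison of counters through their
addresses, and copying by guessing. The depth-first simulation of alternation
comes from the one-stack case \cite{Wa00,Bo07}. The gain in height comes from
starting each recursive comparison on the stack where its caller stopped, so
that a level of counters costs one context. Our upper bounds summarise a stack
by the formulae true on it, as in \cite{Wa00,EKS03}. As in the work on games
\cite{Se09,MW20}, they proceed one context or phase at a time. The saving of
two exponentials under a context bound was found, for games, in \cite{MW20}.

\section{Preliminaries}

Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The classes $h$-EXPSPACE and
$h$-EXPTIME are given by the bounds $\exp_h(\poly(n))$, so $0$-EXPSPACE is
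PSPACE. Hardness refers to polynomial-time many-one reductions. Alternating
space $\exp_h(\poly(n))$ equals $(h+1)$-EXPTIME \cite{CKS81}. We use the model
of \cite{ABKS12}.

\begin{definition}
An MPDS $A=(Q,\Gamma,l,\delta,q_0)$ has a finite set of states $Q$, an initial
state $q_0$, and $l$ stacks with contents in $\Gamma^*\bot$, written with the top
on the left. Each transition in $\delta$ has a source and a target state and is
of one of three kinds. An \emph{internal} transition touches no stack. A
\emph{push} checks that the top of a given stack is a given
$a\in\Gamma\cup\{\bot\}$ and pushes a given $b\in\Gamma$ on it. A \emph{pop}
removes a given $a\in\Gamma$ from the top of a given stack. A
\emph{configuration} is a tuple $(q,w_1,\dots,w_l)$ of a state and stack
contents. The initial configuration is $(q_0,\bot,\dots,\bot)$.
\end{definition}

When contexts are counted, we say that every push or pop on stack $j$
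\emph{claims} $j$. When phases are counted, only the pops do.

\begin{definition}
A node of the \emph{$k$-context graph}, or of the \emph{$k$-phase graph}, is a
configuration together with a \emph{mode} $(i,r)$. Here $i$ is the active stack
and $r\in\{1,\dots,k\}$ is the remaining budget. The initial node is the initial
configuration in the special mode $(0,k)$. A transition that claims no stack
keeps the mode. A transition that claims $j$ leads from mode $(i,r)$ to $(j,r)$
if $i\in\{0,j\}$. For other $i$ it leads to $(j,r-1)$ if $r>1$, and is disabled
if $r=1$.
\end{definition}

Note that $k$ contexts correspond to $k-1$ context switches. We need the
following standard facts.

\begin{lemma}[\cite{BEM97,EHRS00}]\label{lem:pds}
For a one-stack system, states $p,p'$ and a symbol $a$, one can in polynomial
time
\begin{enumerate}
\item decide whether some run leads from $(p,a)$ to $(p',\varepsilon)$, in which
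case we write $(p,a,p')\in\Ret$;
\item construct an NFA for the set $V_{p,a,p'}$ of words $v$ such that some run
leads from $(p,a)$ to $(p',va)$ without popping the lowest $a$;
\item decide whether some infinite run from $(p,a)$ never pops the lowest $a$.
\end{enumerate}
\end{lemma}

\section{MPDSs, CTL and lower bounds}

\subsection{The logics CTL and EF}

The formulae of CTL are
\[
\psi ::= \true \mid q \mid \neg\psi \mid \psi\wedge\psi \mid \psi\vee\psi
\mid \EX\psi \mid \EF\psi \mid \EG\psi \mid \psi\EU\psi .
\]
The proposition $q$ holds at the nodes with control state $q$. The semantics is
the usual one, with $\EG$ ranging over maximal paths, finite or infinite. The
logic EF omits $\EG$ and $\EU$. \emph{Model checking} under $k$ contexts, or $k$
phases, asks whether a formula holds at the initial node of the corresponding
graph.

Let $\EF_1$ consist of the formulae built from literals ($\true$, $q$, $\neg q$)
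with $\wedge,\vee,\EX,\EF$. Let $\EF_{d+1}$ consist of the formulae built with
the same operators from literals and negations of $\EF_d$ formulae. Double
negations are cancelled. Clearly $\EF_d\subseteq\EF_{d+1}$. We can now state our
results.

\begin{theorem}\label{thm:ctx}
Fix $k\ge1$. Model checking under $k$ contexts is
$\max(k-3,0)$-EXPSPACE-complete for EF and $\max(k-2,1)$-EXPTIME-complete for
CTL.
\end{theorem}

\begin{theorem}\label{thm:ph}
Fix $k\ge1$ and a number $l\ge2$ of stacks. Model checking under $k$ phases is
$(k-1)$-EXPSPACE-complete for EF and $k$-EXPTIME-complete for CTL.
\end{theorem}

\begin{theorem}\label{thm:alt}
Fix $d\ge2$, and consider model checking under $k$ contexts against a fixed
formula of $\EF_d$.
\begin{enumerate}
\item For fixed $k\ge3$ the problem is in $\min(k-3,d-2)$-EXPSPACE.
\item If $k$ is part of the input, in unary, the problem is in $(d-1)$-EXPSPACE.
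\end{enumerate}
In both cases it is complete for the class for some formula of $\EF_d$.
\end{theorem}

The upper bounds of Theorems~\ref{thm:ctx} and~\ref{thm:alt} allow the number of
stacks to be part of the input. All lower bounds hold for two stacks, a fixed
formula, and systems in which every run respects the bound. Those for EF do not
use $\EX$. The rest of this section proves the lower bounds.

\subsection{Subroutines and tests}

We work with two stacks and write $\bar s=3-s$ for $s\in\{1,2\}$. A
\emph{subroutine} is a finite automaton whose edges are internal moves, pushes
and pops. For a language $L$ given by an NFA, the subroutine $\pop_s(L)$ removes
from stack $s$ some prefix that lies in $L$. The subroutine $\push_s(L)$, which
runs the NFA backwards, turns the content $w$ of stack $s$ into $xw$ for some
$x\in L$. Sequential composition is written with a semicolon.

We borrow the notation of dynamic logic and define \emph{tests} by
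\[
\theta ::= \true \mid \neg\theta \mid \theta\wedge\theta \mid
\langle\pi\rangle\theta ,
\]
where $\pi$ is a subroutine. The test $\langle\pi\rangle\theta$ holds of
$(w_1,w_2)$ if some complete execution of $\pi$ leads from $(w_1,w_2)$ to
contents of which $\theta$ holds.

\begin{lemma}\label{lem:compile}
From a test $\theta$ one can construct in polynomial time an MPDS with a state
$q_\theta$ and an EF formula $\varphi_\theta$ such that, when no bound is
imposed, $(q_\theta,w_1,w_2)$ satisfies $\varphi_\theta$ iff $\theta$ holds of
$(w_1,w_2)$. The formula does not depend on the subroutines inside the diamonds.
\end{lemma}
\begin{proof}
For each occurrence $\langle\pi\rangle\theta'$ of a diamond, take a fresh copy of
$\pi$ with a single final state $z$ from which no edge of $\pi$ leaves. Name $z$
after the occurrence. The copy is entered by an internal transition from the
final state of the nearest enclosing diamond, or from $q_\theta$ if there is
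none. Translate the occurrence as $\EF(z\wedge\varphi_{\theta'})$ and keep the
Boolean connectives. The copies form a tree, so the runs from the point of
attachment to $z$ are exactly the complete executions of $\pi$. The claim
follows by induction. \qed
\end{proof}

A test \emph{costs $m$ contexts from $s$} if, along every run from $q_\theta$,
the sequence of stacks accessed lies in $s^*\bar s^*s^*\cdots$, with $m$ factors.
The cost in phases is defined in the same way from the sequence of stacks
popped. If all runs from the initial configuration respect the bound, no
transition is ever disabled, and the bound does not affect the truth of
formulae. We say that $\theta$ is in $\EF_d$, or in $\neg\EF_d$, if
$\varphi_\theta$ is an $\EF_d$ formula, or the negation of one.

\subsection{Nested counters}

Fix $h\ge1$ and an alphabet $\Delta$. Let $n\ge1$ and $N_j=\exp_j(n)$. We use the
disjoint alphabets $B_j=\{0_j,1_j\}$ for $1\le j\le h$ and $B_{h+1}=\Delta$, and
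put $\Sigma_j=B_1\cup\dots\cup B_j$. The stack alphabet $\Gamma$ consists of
$\Sigma_{h+1}$ and the separators $\$,\#_{00},\#_{01},\#_{10},\#_{11}$. Binary
expansions start with the least significant digit.

\begin{definition}
For $0\le v<N_1$, the \emph{$1$-counter} $c_1(v)$ is the $n$-digit expansion of
$v$ over $B_1$. For $1\le j\le h$ and a word $x=x_0\cdots x_{N_j-1}$ over
$B_{j+1}$, let
\[
[x]=x_0\,c_j(0)\;x_1\,c_j(1)\;\cdots\;x_{N_j-1}\,c_j(N_j-1).
\]
If $j<h$ and $x$ is the expansion of $v<N_{j+1}$, then $[x]$ is the
\emph{$(j+1)$-counter} $c_{j+1}(v)$. If $j=h$, then $[x]$ is a \emph{row}.
Counters and rows are called \emph{correct} words.
\end{definition}

We approximate the correct words by the regular languages
\[
S_1=B_1^n,\qquad
S_{j+1}=B_{j+1}Z_j\,\bigl(B_{j+1}(S_j\setminus O_j)\bigr)^*\,B_{j+1}O_j .
\]
Here $Z_j$ is the set of words of $S_j$ without $1_j$, and $O_j$ is the set of
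those without $0_j$. The size of an NFA grows by a constant factor per level, so
each $S_j$ has an NFA of size $O(n)$.

A \emph{$j$-block} of a word is a maximal nonempty factor over $\Sigma_j$. The
$j$-blocks of a word of $S_{j+1}$ are its \emph{addresses}. If they are counters,
then the first is zero and exactly the last is maximal. This gives the following
criterion.
\begin{quote}
$(\dagger)$ A word of $S_{j+1}$ is correct iff its addresses are $j$-counters and
any two consecutive addresses $c_j(v),c_j(v')$ satisfy $v'\equiv v+1\pmod{N_j}$.
\end{quote}
A stack content is \emph{$m$-shaped} if all its $m$-blocks lie in $S_m$. It is
then $j$-shaped for all $j\le m$. We write $\tp_j(w)$ for the longest prefix of
$w$ over $\Sigma_j$.

\subsection{Checking counters with MPDSs and EF formulae}

\subsubsection{Implementing comparison.}
One test handles equality ($e=0$) and successor ($e=1$). Let $1\le j\le h$. For
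$u\in\Sigma_j^*$ and $\beta\in B_j$, let $\bit_e(u,\beta)$ be the complement of
$\beta$ if $e=1$ and $u$ contains no $0_j$, and let it be $\beta$ otherwise. If
$u\beta$ is the prefix of $c_j(v)$ that ends with digit number $i$, then
$\bit_e(u,\beta)$ is digit number $i$ of $(v+e)\bmod N_j$.

The subroutine $\pi_j^e(s)$ pops a word $u\beta$ from stack $s$ and then a word
$u'\beta'$ from stack $\bar s$, where
\[
u,u'\in\Sigma_j^*,\qquad \beta,\beta'\in B_j,\qquad \beta'\ne\bit_e(u,\beta).
\]
For $j=1$ it also requires $|u|=|u'|<n$. Its size is polynomial in $n$. Put
\[
\Cmp_0^0(s)=\true,\qquad
\Cmp_j^e(s)=\neg\langle\pi_j^e(s)\rangle\,\Cmp_{j-1}^0(\bar s).
\]

\begin{lemma}\label{lem:cmp}
Let $1\le j\le h$ and let $w_1,w_2$ be arbitrary stack contents.
\begin{enumerate}
\item[(a)] The truth of $\Cmp_j^e(s)$ depends on $w_1,w_2$ only through
$\tp_j(w_1)$ and $\tp_j(w_2)$.
\item[(b)] If $\tp_j(w_s)=c_j(v)$, it depends on $v$ and $e$ only through
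$(v+e)\bmod N_j$.
\item[(c)] If also $\tp_j(w_{\bar s})=c_j(v')$, the test holds iff
$v'\equiv v+e\pmod{N_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Base case.} The subroutine pops only letters of $B_1$, which gives (a). If
$\tp_1(w_s)=c_1(v)$, the test fails iff, for some $i<n$, letter number $i$ of
$\tp_1(w_{\bar s})$ exists and differs from digit number $i$ of
$(v+e)\bmod N_1$. This gives (b) and (c).

\emph{Induction.} The subroutine pops prefixes of the two words $\tp_j$, and the
words $\tp_{j-1}$ that it exposes are determined by what remains of them. So (a)
follows by induction. If $\tp_j(w_s)=c_j(v)$, the choices on stack $s$
correspond to the indices $i<N_{j-1}$. By (a) for $j-1$, choice $i$ affects the
rest of the test only through digit number $i$ of $(v+e)\bmod N_j$ and the
exposed address $c_{j-1}(i)$. This gives (b). In case (c), the subroutine
chooses $i,i'$ such that digit $i$ of $(v+e)\bmod N_j$ differs from digit $i'$ of
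$v'$. By induction, the recursive test then holds iff $i=i'$. \qed
\end{proof}

The recursive test begins on the stack where $\pi_j^e(s)$ ends. Hence
$\Cmp_j^e(s)$ costs $j+1$ contexts from $s$, and so also $j+1$ phases. It is in
$\neg\EF_j$.

\subsubsection{Implementing validity.}
For $1\le j\le h$ and $1\le m\le h+1$ put
\begin{align*}
\Inc_j(s)&=\neg\bigl\langle\pop_s(\Gamma^*B_{j+1});\,
 \push_{\bar s}(\Sigma_j^*\$)\bigr\rangle
 \Bigl(\Cmp_j^1(s)\wedge
 \bigl\langle\pop_s(\Sigma_j^*B_{j+1})\bigr\rangle\neg\Cmp_j^0(s)\Bigr),\\
\Val_m(s)&=\textstyle\bigwedge_{1\le j<m}\Inc_j(s).
\end{align*}
The word guessed on stack $\bar s$ is never checked to be a counter.
Lemma~\ref{lem:cmp}(b) makes this unnecessary.

\begin{lemma}\label{lem:val}
If $w_s$ is $m$-shaped, then $\Val_m(s)$ holds iff all $m$-blocks of $w_s$ are
correct, whatever the other stack contains.
\end{lemma}
\begin{proof}
For $m=1$ both sides are true. Let $m=j+1$. If some $j$-block is incorrect, both
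sides are false, by induction and $(\dagger)$. So assume that all $j$-blocks are
counters.

The first subroutine of $\Inc_j(s)$ exposes an arbitrary address $c_j(v)$ and
makes $\tp_j$ of the other stack an arbitrary word $x\in\Sigma_j^*$. The second
subroutine exposes the next address $c_j(v')$ of the same $(j+1)$-block, and
cannot be completed if there is none. If $v'\equiv v+1$, the two comparisons
have the same truth value for every $x$, by Lemma~\ref{lem:cmp}(b). The
conjunction is then false. If $v'\not\equiv v+1$, the conjunction is true for
$x=c_j((v+1)\bmod N_j)$, by Lemma~\ref{lem:cmp}(c). Now apply $(\dagger)$. \qed
\end{proof}

The test $\Inc_j(s)$ pops from $s$, pushes on $\bar s$, and continues with $j+1$
contexts from $s$. It therefore costs $j+3$ contexts and $j+1$ phases from $s$.
It is in $\neg\EF_{j+1}$. Consequently $\Val_m(s)$ costs $m+2$ contexts and $m$
phases from $s$.

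\subsection{Checking Turing machine computations}

Let $M$ be a fixed one-tape alternating machine with binary branching that works
in space $\exp_h(\poly)$, and let $x$ be a nonempty input. We write
configurations as words over an alphabet $\Delta$ of tape symbols and pairs of a
state and a tape symbol. Let $F\subseteq\Delta$ be the set of pairs with an
accepting state. Choose $n$ polynomial in $|x|$ so that the configurations on
$x$ can be written with length $N_h$, the two end cells being blank and never
visited.

For $e,b\in\{0,1\}$ let $f_{eb}(C)$ be successor number $e$ of $C$ if $C$ is
existential, successor number $b$ if $C$ is universal, and $C$ itself if $C$ is
halting. Each interior letter of $f_\kappa(C)$ is a fixed function, also written
$f_\kappa$, of the three letters of $C$ at and around the same position. The
\emph{winning} configurations form the least set that contains the accepting
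ones, and contains $C$ whenever it contains $f_{e0}(C)$ and $f_{e1}(C)$ for some
$e$. Then $M$ accepts $x$ iff the initial configuration is winning. If $M$ is
deterministic, the four maps coincide.

Let $\Row$ be the set of words of $S_{h+1}$ whose first and last $\Delta$-letters
are blank. Let $\Fin$ be the set of words of $\Row$ that contain a letter of $F$.
Let $\Init$ be the set of words of $\Row$ whose $\Delta$-letters spell the
initial configuration on $x$, up to the number of trailing blanks. All three
have NFAs of polynomial size.

\begin{definition}
A \emph{history} is a stack content
$y_t\,\#_{\kappa_t}\,y_{t-1}\cdots\#_{\kappa_1}\,y_0\,\$\bot$ with $t\ge0$,
$y_0\in\Init$ and all $y_i\in\Row$. It is \emph{faithful} if $y_i=[C_i]$ for all
$i$, where $C_0$ is the initial configuration and $C_i=f_{\kappa_i}(C_{i-1})$.
\end{definition}

\subsubsection{Implementing faithfulness.}
Write $R=\Sigma_h\cup\Delta$. For $\sigma\in\Delta$, let $\Bad_\sigma$ be the union
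of the languages
$R^*\,\#_\kappa\,R^*\,\tau_1\Sigma_h^*\tau_2\Sigma_h^*\tau_3$ over all $\kappa$
and all $\tau_1,\tau_2,\tau_3\in\Delta$ with
$f_\kappa(\tau_1,\tau_2,\tau_3)\ne\sigma$. Put
\begin{align*}
\Step_\sigma&=\neg\bigl\langle\pop_1(\Gamma^*\sigma\Sigma_h^*\Delta);\,
 \push_2(S_h)\bigr\rangle
 \Bigl(\Val_h(2)\wedge\Cmp_h^0(1)\wedge
 \langle\pop_1(\Bad_\sigma)\rangle\Cmp_h^0(1)\Bigr),\\
\Good&=\Val_{h+1}(1)\wedge\textstyle\bigwedge_{\sigma\in\Delta}\Step_\sigma .
\end{align*}

\begin{lemma}\label{lem:good}
If stack $1$ holds a history and stack $2$ is empty, then $\Good$ holds iff the
history is faithful. The test costs $h+3$ contexts and $h+1$ phases from stack
$1$, and is a conjunction of tests in $\neg\EF_{h+1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:val}, $\Val_{h+1}(1)$ says that every $y_i$ is a row. Assume
that this holds, and consider $\Step_\sigma$. Its first subroutine selects a row
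and a position $p\le N_h-2$ that carries $\sigma$, and exposes the address
$c_h(p+1)$. By Lemmas~\ref{lem:val} and~\ref{lem:cmp}, the first two conjuncts
hold iff the word pushed on stack $2$ is $c_h(p+1)$.

Next, $\pop_1(\Bad_\sigma)$ crosses exactly one separator $\#_\kappa$. In the row
below it selects positions $p'-1,p',p'+1$ whose letters are not mapped to
$\sigma$ by $f_\kappa$, and exposes $c_h(p'+1)$. The last comparison holds iff
$p'=p$. So all the tests $\Step_\sigma$ hold iff every interior letter of every
row above $y_0$ obeys the local rule. The end cells are blank and $y_0\in\Init$,
so this is equivalent to faithfulness.

The test $\Val_{h+1}(1)$ has the stated costs. In $\Step_\sigma$, a run through
$\Val_h(2)$ uses at most $1+(h+2)$ contexts and $1+h$ phases. Any other run uses
at most $2+(h+1)$ contexts, and at most $h+1$ phases since the push opens no
phase. Finally, $\Val_h(2)$ and $\Cmp_h^0(1)$ are conjunctions of tests in
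$\neg\EF_h$, so $\Step_\sigma$ is in $\neg\EF_{h+1}$. \qed
\end{proof}

\paragraph{Remark.}
Lemma~\ref{lem:good} extends to $h=0$, which recovers the known one-stack bounds.
There are then no addresses: $R=\Delta$, $[C]=C$, and $\Row$ consists of the
words of $\Delta^n$ with blank ends. Let
$\Good=\neg\langle\pop_1(\Gamma^*\Bad)\rangle\true$, where $\Bad$ consists of the
words $\sigma y\#_\kappa y'\tau_1\tau_2\tau_3$ with $\sigma,\tau_i\in\Delta$,
$yy'\in\Delta^{n-2}$ and $\sigma\ne f_\kappa(\tau_1,\tau_2,\tau_3)$. The length
condition aligns $\sigma$ with $\tau_2$. This test uses stack $1$ only.

\subsection{From space bounded machines to model checking}

\subsubsection{The reduction for EF.}
Let $h\ge0$, and let $M$ be a deterministic machine for an
$h$-EXPSPACE-complete language. By Lemma~\ref{lem:good}, the test
\begin{equation}\label{eq:acc}
\bigl\langle\push_1\bigl(\Fin\;\#_{00}\,(\Row\;\#_{00})^*\,\Init\;\$\bigr)
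\bigr\rangle\,\Good
\end{equation}
holds of the empty stacks iff $M$ accepts $x$. Lemma~\ref{lem:compile} turns it,
in time polynomial in $|x|$, into an MPDS and a formula of $\EF_{h+2}$. The
formula does not depend on $x$. Every run has at most $h+3$ contexts and $h+1$
phases, and only one context if $h=0$.

The choices $h=\max(k-3,0)$, $h=k-1$ and $h=\min(k-3,d-2)$ give the EF lower
bounds of Theorems~\ref{thm:ctx}, \ref{thm:ph} and~\ref{thm:alt}(1),
respectively.

\subsubsection{Adding $\EU$.}
Now let $M$ be an alternating machine with space $\exp_h(\poly)$ for an
$(h+1)$-EXPTIME-complete language. We extend the MPDS for $\Good$ by a driver
that traverses a computation tree. It connects four new states by the following
subroutines, for $e\in\{0,1\}$, each with its own intermediate states.
\[
\begin{array}{l@{\ \to\ }l@{\ :\quad}l}
q_0&\chk&\push_1(\Init\;\$)\\
\chk&\chk&\push_1(\Row\;\#_{e0})\\
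\chk&\ret&\pop_1(R^*FR^*)\\
\ret&\chk&\pop_1(\#_{e0});\ \push_1(\Row\;\#_{e1})\\
\ret&\ret&\pop_1(\#_{e1}R^*)\\
\ret&\done&\pop_1(\$)
\end{array}
\]
There is also an internal transition from $\chk$ to $q_{\Good}$, and no way back.
Whenever the driver is in $\chk$, stack $1$ holds a history and stack $2$ is
empty. Call a run of the driver \emph{honest} if all these histories are
faithful. By Lemma~\ref{lem:good}, the fixed formula
\[
\bigl(\neg\chk\vee\EX(q_{\Good}\wedge\varphi_{\Good})\bigr)\EU\done
\]
holds initially iff some honest run reaches $\done$.

\begin{lemma}
Let $[C]w$ be a faithful history. Then $C$ is winning iff some honest run leads
from $(\chk,[C]w,\bot)$ to $(\ret,w,\bot)$ without popping a symbol of $w$.
\end{lemma}
\begin{proof}
From left to right we use induction on the definition of winning. If $C$ is
accepting, pop $[C]$. Otherwise, for the $e$ that makes $C$ winning, push
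$[f_{e0}(C)]\#_{e0}$ and apply the hypothesis. Then replace $\#_{e0}$ by
$[f_{e1}(C)]\#_{e1}$, apply the hypothesis again, and pop $\#_{e1}[C]$.

For the converse we use induction on the length of the run. If its first
subroutine pops, then $C$ is accepting. Otherwise, by honesty, it pushes
$[f_{e0}(C)]\#_{e0}$ for some $e$. This separator is popped later, and that can
only happen from $\ret$. The part of the run in between shows by induction that
$f_{e0}(C)$ is winning. The run then pushes $[f_{e1}(C)]\#_{e1}$, and the same
argument shows that $f_{e1}(C)$ is winning. \qed
\end{proof}

With $w=\$\bot$, the lemma shows that the formula holds iff $M$ accepts $x$. The
driver uses only stack $1$, so it adds no context and no phase. The choices
$h=\max(k-3,0)$ and $h=k-1$ give the CTL lower bounds of Theorems~\ref{thm:ctx}
and~\ref{thm:ph}.

\subsubsection{Trading a negation for contexts.}
For Theorem~\ref{thm:alt}(2) the number of contexts may depend on $n$. Take
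$h=d-1\ge1$. Let $\Zip^e(s)=\langle\rho\rangle\true$, where $\rho$ repeats the
following $n$ times. It pops a letter $\beta\in B_1$ from $s$ and then pops
$\bit_e(u,\beta)$ from $\bar s$, where $u$ is the word popped from $s$ in the
earlier rounds. This test is in $\EF_1$, has properties (a)--(c) of
Lemma~\ref{lem:cmp} for $j=1$, and implies $\Cmp_1^e(s)$.

In \eqref{eq:acc}, replace each occurrence of $\Cmp_1^e$ by $\Zip^e$, except for
the occurrence $\neg\Cmp_1^0$ in $\Inc_1$. The inductive step of
Lemma~\ref{lem:cmp} is unchanged. Lemma~\ref{lem:val} also remains true: the
conjunction in $\Inc_1$ has only become stronger, and it still holds for the
witness used in the proof. Hence the reduction remains correct.

Now $\Cmp_j^e$ is in $\neg\EF_{j-1}$ for $j\ge2$. So $\Inc_j$ is in $\neg\EF_j$
for $j\ge1$, and $\Step_\sigma$ is in $\neg\EF_h$. The whole formula is therefore
in $\EF_{h+1}=\EF_d$. A run executes $\rho$ at most once, so $k=h+3+2n$ contexts
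suffice. This completes the lower bounds.

\section{Matching upper bounds}

Fix an MPDS $A$ and a formula $\varphi$. Let $\Phi$ consist of $\true$ and the
subformulae of $\varphi$. From now on $n$ is the size of the input, which we take
to bound $|Q|$, $|\Gamma|+1$, $l$ and $|\Phi|$.

A \emph{summary} $D$ is a deterministic finite automaton that reads a stack from
the bottom to the top. We write $D(w)$ for its state after reading $w$. Its
states are bit strings of a common length, called its \emph{width}. To
\emph{evaluate} $D$ is to compute $D(\bot)$, or the successor of a given state
under a given letter.

\subsection{One stack with exits}

A \emph{component} $(P,D,X)$ consists of a one-stack system $P$ over $\Gamma$
whose states are labelled by states of $A$, a summary $D$, and a map $X$ from
pairs of a state of $P$ and a state of $D$ to subsets of $\Phi$. For a
configuration $c=(p,w)$ we write $X(c)$ for $X(p,D(w))$. It stands for the
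formulae true at some successor outside the component. Propositions are
interpreted by the labels, and the modalities as follows.
\begin{itemize}
\item $\EX\psi'$ holds at $c$ if $\psi'\in X(c)$ or $\psi'$ holds at a successor
of $c$.
\item $\psi=\psi'\EU\psi''$ holds at $c$ if there is a finite path from $c$ on
which $\psi'$ holds before the last configuration $c'$, and $c'$ either satisfies
$\psi''$, or satisfies $\psi'$ and has $\psi\in X(c')$. The formula
$\psi=\EF\psi''$ is treated in the same way with $\psi'=\true$.
\item $\psi=\EG\psi'$ holds at $c$ if $\psi'$ holds throughout a path from $c$
that is infinite, or ends in some $c'$ with $\psi\in X(c')$, or ends in some $c'$
with no successor and with $\true\notin X(c')$.
\end{itemize}
The component \emph{represents} a set $Y$ of nodes of the bounded graph if there
is a label-preserving map $g$ from $Y$ to configurations of $P$ with two
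properties for all $y\in Y$. First, $g$ maps the successors of $y$ in $Y$ onto
the successors of $g(y)$. Second, $X(g(y))$ is the set of formulae of $\Phi$ true
at some successor of $y$ outside $Y$. In this case $y$ and $g(y)$ satisfy the
same formulae of $\Phi$. This follows by induction on formulae, cutting a
witnessing path where it first leaves $Y$.

\begin{lemma}\label{lem:core}
Let $(P,D,X)$ be a component in which $P$ has $m$ states and $D$ has width $W$,
and put $z=W+mn$. Let $\Sat(w)$ be the set of pairs $(p,\psi)$ such that
$\psi\in\Phi$ holds at $(p,w)$. Then $D'(w)=(D(w),\Sat(w))$ is a summary of width
at most $z$. Moreover:
\begin{enumerate}
\item[(a)] If $\varphi$ is in EF and $D,X$ can be evaluated in space $S$, then
$D'$ can be evaluated in space $S+\poly(z)$.
\item[(b)] For any $\varphi$, the table of $D'$ can be computed from those of $D$
and $X$ in time $2^{O(z)}$.
\end{enumerate}
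\end{lemma}
\begin{proof}
List $\Phi$ as $\psi_1,\psi_2,\dots$, with subformulae first. Let $D_i(w)$ consist
of $D(w)$ and the part of $\Sat(w)$ that concerns $\psi_1,\dots,\psi_i$, so that
$D_0=D$. Assume that $D_{i-1}$ is a summary. We show that the truth of $\psi_i$
at $(p,aw)$ is determined by $p$, $a$ and $D_i(w)$. The stack $\bot$ is handled
in the same way, with $a=\bot$ and no possibility of popping $a$.

For any $v$, the value $D_{i-1}(vaw)$ is determined by $va$ and $D_{i-1}(w)$. It
gives $X$ and the truth of $\psi_1,\dots,\psi_{i-1}$ at all configurations with
stack $vaw$. This settles propositions, Boolean connectives and $\EX$. In the
remaining cases let $\psi'$ be the formula required along the path. Then $\psi_i$
holds at $(p,aw)$ iff
\begin{enumerate}
\item[(i)] it has a witnessing path that never pops this $a$, or
\item[(ii)] some path through configurations satisfying $\psi'$ ends by popping
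this $a$, and so reaches a configuration $(p',w)$ with $(p',\psi_i)\in\Sat(w)$.
\end{enumerate}
Both conditions depend on $w$ only through $D_i(w)$. So $D_i$ is a summary. On
bit strings that are not of the form $D_i(w)$, its transitions are whatever the
procedures below return.

(a) Let $\psi_i=\EF\psi''$. Nothing is required along the path, so
Lemma~\ref{lem:pds} can be applied to $P$ itself. Condition (ii) asks for $p'$
with $(p,a,p')\in\Ret$ and $(p',\psi_i)\in\Sat(w)$. Condition (i) asks for $p'$
and $v\in V_{p,a,p'}$ such that $c'=(p',vaw)$ satisfies $\psi''$ or has
$\psi_i\in X(c')$. This is a reachability question in the product of $D_{i-1}$,
started at $D_{i-1}(aw)$, with the reversed NFA for $V_{p,a,p'}$. Vertices of the
product have $O(z)$ bits. Savitch's algorithm decides the question in space
$\poly(z)$, plus the space for one evaluation of $D_{i-1}$ or $X$ at a time. The
other operators need no more than this. The recursion on $i$ has depth at most
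$n$, which gives the bound.

(b) Annotate each stack symbol with the value of $D_{i-1}$ on the stack that it
tops, as in \cite{EKS03}. This gives a one-stack system of size $2^{O(z)}$ in
which $X$, the truth of the earlier formulae, and the absence of a successor in
$P$ depend only on the state and the top symbol. Delete the moves out of
configurations that violate $\psi'$. Conditions (i) and (ii) now ask whether a
suitable state and top symbol can be reached, whether an infinite run exists,
and in which states $a$ can be popped. Lemma~\ref{lem:pds} answers these
questions in time $2^{O(z)}$, and there are $2^{O(z)}$ of them. \qed
\end{proof}

\subsection{One exponential for each context or phase}

For a summary $D$, define the summary $D^+$ by
$D^+(\bot)=(\bot,D(\bot),D(\bot))$ and $D^+(aw)=(a,D(aw),D(w))$. From $D^+(w)$ one
obtains the top symbol of $w$, and the value of $D$ on $w$ and on every stack
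that results from $w$ by one push or pop.

For $W\ge n$, call a computation \emph{$W$-feasible} if it takes space $\poly(W)$
in the case of EF, and time $2^{\poly(W)}$ in the case of CTL. The next lemma
holds for contexts, and for phases if $l$ is fixed.

\begin{lemma}\label{lem:layers}
Fix $k$. For $1\le r\le k$ there are a bound $W_r=\exp_{r-1}(\poly(n))$ and
summaries $U_r^1,\dots,U_r^l$ of width at most $W_r$ with the following property.
Given $q$, $i\ge1$ and $(U_r^j(w_j))_{j\le l}$, one can compute the formulae of
$\Phi$ true in state $q$ and mode $(i,r)$ with stacks $w_1,\dots,w_l$, and also
with the stacks that result from these by a given push or pop. This computation
and the evaluation of the summaries are $W_r$-feasible.
\end{lemma}
\begin{proof}
Let $U_0^j$ record the top symbol. We use induction on $r$, and represent the
nodes of mode $(i,r)$ by a component with $D=U_{r-1}^i$. A node with
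configuration $(q,w_1,\dots,w_l)$ is mapped to $((q,t),w_i)$, where
$t=(U_{r-1}^j(w_j))_{j\ne i}$.

The system $P$ copies the internal transitions and the transitions on stack $i$.
In the case of phases, a push on a stack $j\ne i$ becomes an internal transition
that checks the top symbol recorded in $t$ and updates $t$. In the case of
contexts $t$ never changes, and for $r=1$ we omit it.

If $r=1$, no transition leaves the mode, and $X$ is empty. If $r>1$, the mode is
left by the enabled transitions that claim some $j\ne i$. These can be read off
from $q$ and $t$. Each performs one stack operation and enters mode $(j,r-1)$. So
the induction hypothesis computes $X$ from $(q,t)$ and $D(w_i)$.

Put $U_r^i=(D')^+$, with $D'$ from Lemma~\ref{lem:core}. Since $U_r^j(w_j)$
contains $U_{r-1}^j(w_j)$, the given tuple yields both $t$ and $\Sat(w_i)$, before
or after one stack operation. These give the required formulae.

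For $r=1$ the number $m$ of states of $P$ is at most $n$ for contexts and
$n^{O(l)}$ for phases, so $W_1$ is polynomial. For $r>1$ we have
$m\le n2^{lW_{r-1}}$, so we may take $W_r=2^{O(nW_{r-1})}$. Feasibility follows
from Lemma~\ref{lem:core}. \qed
\end{proof}

\subsubsection{The upper bounds of Theorem~\ref{thm:ph}.}
It remains to treat mode $(0,k)$. Internal moves and pushes stay in this mode,
and a pop on stack $j$ leads to mode $(j,k)$. Map a node of mode $(0,k)$ to
$(q,(U_k^j(w_j))_{j\le l})$. This represents the mode by a component that never
uses its stack, that is, by a finite graph with exits. Its vertices have
$O(lW_k)$ bits. Its edges and its map $X$ are $W_k$-feasible by
Lemma~\ref{lem:layers}.

For CTL, the usual labelling algorithm on this graph takes time $2^{\poly(W_k)}$.
For EF, recursion on the formula, with Savitch's algorithm for each $\EF$, takes
space $\poly(W_k)$. As $W_k=\exp_{k-1}(\poly(n))$, Theorem~\ref{thm:ph} follows.

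\subsection{The first two contexts}

We turn to Theorem~\ref{thm:ctx}. The cases $k<3$ reduce to $k=3$: store the mode
in the control state, and replace each proposition by the disjunction of its
copies. So let $k\ge3$, $U^j=U_{k-2}^j$ and $W=W_{k-2}$. We represent the
remaining nodes by components that have only the states $Q$. Each application of
Lemma~\ref{lem:core} below then has $z\le W+n^2$ and is $W$-feasible.

\paragraph{The second context.}
Fix a stack $j$ and a tuple $t$ of values of the summaries $U^i$, $i\ne j$.
Consider the nodes of mode $(j,k-1)$ whose other stacks have the values $t$.
Those stacks do not change within the mode. So these nodes are represented by a
component with states $Q$ and summary $U^j$. Its exits lead to budget $k-2$, and
Lemma~\ref{lem:layers} computes $X$ with $t$ as a parameter. By
Lemma~\ref{lem:core}, given $t$, $q$ and $b$, it is $W$-feasible to compute the
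formulae true at such a node with state $q$ and $w_j=b\bot$.

\paragraph{The first context.}
Fix $i$ and consider the nodes of mode $(i,k)$ whose other stacks are empty. An
exit pushes some $b$ on an empty stack $j\ne i$. It reaches a node of the kind
just treated, with $t$ determined by $U^i(w_i)$. So these nodes are represented
by a component with states $Q$ and summary $U^i$, whose map $X$ is $W$-feasible
by the previous paragraph. Lemma~\ref{lem:core} gives the formulae true at such
nodes with $w_i=b\bot$.

\paragraph{The initial mode.}
In mode $(0,k)$ all stacks are empty and all moves within the mode are internal.
Every exit reaches a node treated in the previous paragraph. One more application
of Lemma~\ref{lem:core}, with a one-state summary, decides $\varphi$ at the
initial node.

\medskip
The whole computation is $W$-feasible, and $W=\exp_{k-3}(\poly(n))$. This gives
$(k-3)$-EXPSPACE for EF and $(k-2)$-EXPTIME for CTL, and completes the proof of
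Theorem~\ref{thm:ctx}.

\section{Upper bounds for a fixed formula}

We now prove the upper bounds of Theorem~\ref{thm:alt}. We may assume $k\le n$.
As in \cite{QR05}, we describe sets of nodes by unions of products of regular
languages. A \emph{box} $(q,\mu,\mathcal N_1,\dots,\mathcal N_l)$ denotes the
nodes with state $q$ and mode $\mu$ in which each $w_j$ is accepted by the NFA
$\mathcal N_j$, reading from the top. A \emph{description} is a list of boxes.
Its \emph{weight} is the total number of states of its automata, each of which
has at least one state. The length of a description is polynomial in $n$ and its
weight. Literals have descriptions of weight $\poly(n)$.

Let $\Pre(Y)$ be the set of nodes with a successor in $Y$. Let $\Pre^=(Y)$ be the
set of nodes that reach $Y$ by a path, possibly empty, of constant mode.

\begin{lemma}\label{lem:boxes}
From descriptions of weight at most $m$ one can compute descriptions of
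\begin{enumerate}
\item their union, of weight at most $2m$, and their intersection, of weight at
most $m^2$;
\item their images under $\Pre$ and $\Pre^=$, of weight $m\cdot\poly(n)$;
\item their complements, of weight $4^m\cdot\poly(n)$.
\end{enumerate}
The work space, not counting input and output, is $\poly(n,\log m)$ in the first
two cases and $\poly(n,m)$ in the third.
\end{lemma}
\begin{proof}
For union, concatenate the lists. For intersection, take componentwise products
of boxes with the same state and mode.

For $\Pre$, output one box for each compatible choice of a box, a transition and
a source mode. A pop of $a$ replaces one language $L$ by $aL$. A push of $b$ on
$a$ replaces it by $\{ay: bay\in L\}$. Either change needs one new state.

For $\Pre^=$, consider a box with state $p$ and mode $(i,r)$. If $i=0$, only
internal moves apply, and only the control state changes. Otherwise apply
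Lemma~\ref{lem:pds} to the internal transitions and those on stack $i$. Let
$K_{q,q'}$ be the language of the NFA with states $Q$, edges $\Ret$, initial state
$q$ and final state $q'$. Cut a run at the first moment at which the stack is
lowest. This shows that $(q,w)$ reaches state $p$ with a stack in
$L=L(\mathcal N_i)$ iff
\[
w\in\bigcup_{q'\in Q,\ a\in\Gamma\cup\{\bot\}}
K_{q,q'}\cdot\{ay : vay\in L\text{ for some }v\in V_{q',a,p}\}.
\]
The second factor is accepted by $\mathcal N_i$ with a new initial state, which
has an $a$-edge to each state that $\mathcal N_i$ reaches on a word of
$V_{q',a,p}\,a$. Savitch's algorithm on a product of two NFAs finds these edges
within the stated space. We output one box for each $q,q',a$.

For the complement, apply the subset construction, for each $j$, to the disjoint
union of all the automata for stack $j$. There are at most $2^m$ tuples that
consist of one subset per stack. The state, the mode and the tuple reached by
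the stacks determine whether a node lies in some box. For each combination that
lies in none, output the box of the $l$ subset automata with the chosen subsets
as final states. \qed
\end{proof}

A path changes mode at most $k$ times. So the nodes satisfying $\EF\psi$ are
obtained from those satisfying $\psi$ by $k+1$ iterations of
$Y\mapsto\Pre^=(Y\cup\Pre(Y))$. This multiplies the weight by $n^{O(k)}$. A fixed
formula is therefore evaluated by $O(k)$ operations of Lemma~\ref{lem:boxes},
followed by a membership test for the initial node. We store no intermediate
description, and recompute its bits whenever they are needed. The total space is
then at most the sum of the work spaces of the operations and of the pointers
into their inputs and outputs.

Let $k$ be fixed. A fixed formula of $\EF_1$ gives polynomial weights, and each
level of negation adds one exponential. For a fixed formula of $\EF_d$, all
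weights are thus at most $\exp_{d-1}(\poly(n))$, and complements are taken only
of weights at most $\exp_{d-2}(\poly(n))$. The space used is
$\exp_{d-2}(\poly(n))$. Together with Theorem~\ref{thm:ctx}, this proves the
first upper bound.

If $k$ is given in unary, the weights for $\EF_1$ are $2^{\poly(n)}$. All the
bounds rise by one exponential, and the space used is $\exp_{d-1}(\poly(n))$. This
completes the proof of Theorem~\ref{thm:alt}.

\paragraph{Observation.}
By the space and time hierarchy theorems, the classes in Theorems~\ref{thm:ctx}
and~\ref{thm:ph} form strict hierarchies. Hence, for both logics and with no
complexity assumption, each context after the third and each phase after the
first makes model checking strictly harder.

\begin{thebibliography}{15}

\bibitem{ABKS12}
M.~F. Atig, A.~Bouajjani, K.~Narayan Kumar, and P.~Saivasan.
Model checking branching-time properties of multi-pushdown systems is hard.
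arXiv:1205.6928, 2012.

\bibitem{BD13}
K.~Bansal and S.~Demri.
Model-checking bounded multi-pushdown systems.
In \emph{CSR}, 2013. See also arXiv:1212.1485.

\bibitem{BEM97}
A.~Bouajjani, J.~Esparza, and O.~Maler.
Reachability analysis of pushdown automata: Application to model-checking.
In \emph{CONCUR}, LNCS 1243, pages 135--150, 1997.

\bibitem{Bo07}
L.~Bozzelli.
Complexity results on branching-time pushdown model checking.
\emph{Theor. Comput. Sci.}, 379:286--297, 2007.

\bibitem{CW07}
T.~Cachat and I.~Walukiewicz.
The complexity of games on higher order pushdown automata.
arXiv:0705.0262, 2007.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{EHRS00}
J.~Esparza, D.~Hansel, P.~Rossmanith, and S.~Schwoon.
Efficient algorithms for model checking pushdown systems.
In \emph{CAV}, LNCS 1855, pages 232--247, 2000.

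\bibitem{EKS03}
J.~Esparza, A.~Ku\v{c}era, and S.~Schwoon.
Model checking LTL with regular valuations for pushdown systems.
\emph{Inf. Comput.}, 186(2):355--376, 2003.

\bibitem{GL12}
S.~G\"oller and A.~W. Lin.
Concurrency makes simple theories hard.
In \emph{STACS}, LIPIcs 14, pages 148--159, 2012.

\bibitem{LMP07}
S.~La~Torre, P.~Madhusudan, and G.~Parlato.
A robust class of context-sensitive languages.
In \emph{LICS}, pages 161--170, 2007.

\bibitem{MW20}
R.~Meyer and S.~van~der Wall.
On the complexity of multi-pushdown games.
In \emph{FSTTCS}, LIPIcs 182, pages 52:1--52:35, 2020.

\bibitem{QR05}
S.~Qadeer and J.~Rehof.
Context-bounded model checking of concurrent software.
In \emph{TACAS}, LNCS 3440, pages 93--107, 2005.

\bibitem{Se09}
A.~Seth.
Games on multi-stack pushdown systems.
In \emph{LFCS}, LNCS 5407, pages 395--408, 2009.

\bibitem{St74}
L.~J. Stockmeyer.
\emph{The complexity of decision problems in automata theory and logic}.
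PhD thesis, MIT, 1974.

\bibitem{Wa00}
I.~Walukiewicz.
Model checking CTL properties of pushdown systems.
In \emph{FSTTCS}, LNCS 1974, pages 127--138, 2000.

\end{thebibliography}
\end{document}
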